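\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\begin{document}
\title{Coulomb glass in the thermodynamic limit: Non-ergodic specific heat at
all durations of measurement, threshold of the cluster approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the specific heat of the three-dimensional random-site Coulomb
glass stays below its equilibrium value in the thermodynamic limit, at every
positive temperature and for every duration $\tau_m$ of the measurement. The
mean deficit per site is at least
$\exp[-(1/7+o(1))\,a^3\ln^3(\tau_m/\tau_0)]$, where $a$ is the localization
radius and $\tau_0$ the attempt time. It thus decays more slowly than any
stretched exponential. The bound holds in the cluster approximation used in
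simulations. It also holds for the full many-particle master equation, provided
the hopping prefactors have a nonzero spread, however small. We further prove
that the energy barriers are subextensive. Consequently, the cluster
approximation with energies counted from the ground state jumps from zero to
the equilibrium value at a duration exponential in the number of sites.
\end{abstract}

\pacs{65.40.+g, 71.10.-w, 71.55.Jv}
\maketitle

Localized electrons with unscreened repulsion relax on a very broad range of
time scales \cite{PO85,SE84}. A calorimeter sees only part of their energy
fluctuations, so the measured specific heat depends on how long one waits. Here
we ask what remains of this effect in a macroscopic sample.

Our system is the random-site Coulomb glass of Ref.~\cite{DS98}. An even number
$N$ of sites $x_i$ is distributed uniformly, subject to $r_{ij}\ge1/2$, in a
periodic cube of volume $L^3=4\pi N/3$. The Hamiltonian is
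\begin{equation}
H=\sum_i\epsilon_in_i+\sum_{i<j}q_iq_jV(x_i-x_j),\qquad
q_i=n_i-\tfrac12,\qquad \sum_iq_i=0 .
\end{equation}
Here $n_i\in\{0,1\}$, and the $\epsilon_i$ are independent and uniform in
$[-W/2,W/2]$, with $W>0$. We implement periodicity by the Ewald potential
rather than by minimum images: $-\nabla^2V=4\pi(\delta-L^{-3})$ and $\int V=0$.
By scaling, $V(x)=1/|x|+O(1/L)$ and $|\nabla^kV(x)|\le C|x|^{-1-k}$ for
$k\le2$, where $|x|$ is the distance on the torus. The Gibbs measure at
temperature $T=1/\beta$ is denoted by $\mu$, and $\langle\cdot\rangle$ and
$\Var$ refer to it. A bar denotes the average over samples. The equilibrium
specific heat is $c_{\rm eq}=\Var H/(NT^2)$.

D\'\i az-S\'anchez et al.\ \cite{DS98} found numerically, for up to 512 sites
and very low $T$, that measurements lasting seconds to hours give clearly less
than $c_{\rm eq}$. This was extended to 1000 sites and to related models in
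Ref.~\cite{DS00}. For lattice models, stretched exponentials have been fitted
to the relaxation of the specific heat \cite{DP01} and to the energy
autocorrelation \cite{KB09}; for recent work on random sites in two dimensions
see Ref.~\cite{BM26}. Slow modes due to isolated sites are known from
mean-field and one-particle rate equations \cite{AOI}, and rare regions are
known to slow down short-range random magnets \cite{Gr}. The mechanism used
below is of this kind. We know of no earlier rigorous bound on the
time-dependent specific heat with the Coulomb interaction retained.

We use the transition rates \cite{PO85,DS00}
\begin{equation}
w_{I\to J}=\tau_0^{-1}\gamma_{IJ}\,e^{-2r_{IJ}/a}
\min\{1,e^{-\beta(E_J-E_I)}\},\qquad 0<a\le1,
\label{rate}
\end{equation}
where $r_{IJ}$ is the smallest total length of hops that turn state $I$ into
state $J$. Energies $E_I$ are counted from the ground state. The factor
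$\gamma_{IJ}$ allows the attempt frequency to vary from site to site. It is the
product of numbers $\gamma_k$ over the sites that change occupation. The
$\gamma_k$ are independent and uniform in $[1-\eta,1]$, with $0\le\eta\le1/2$.
The rates of Refs.~\cite{DS98,DS00} have $\eta=0$.

In the master equation we admit all one-electron hops. We also admit correlated
hops of at most $\nu$ electrons, provided that, in a minimizing decomposition,
any two hops have end points within a distance $r_c$. Both $\nu\ge1$ and $r_c$
are arbitrary but fixed. Let $d_i$ be the distance from site $i$ to its nearest
neighbour. Summing over the hop that contains $i$ and over the other hops, and
using the minimum separation, we get for every $I$
\begin{equation}
\sum_{J:\ n_i\ {\rm changes}}e^{-2r_{IJ}/a}\le C(1+d_i)^2e^{-2d_i/a}.
\label{leak}
\end{equation}
Constants $C$ may change from line to line. Unless stated otherwise, they
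depend only on $T,W,\nu,r_c$.

Put $\tau=\tau_m/\tau_0$, and let
$\cL u(I)=\tau_0\sum_Jw_{I\to J}[u(J)-u(I)]$. This operator is self-adjoint in
$L^2(\mu)$. A sample equilibrated at $T+dT$ and put into a bath at $T$ releases
within $\tau_m$ the heat $T^{-2}{\rm Cov}(H,H-e^{\tau\cL}H)\,dT$; compare
Ref.~\cite{ND96}. The measured specific heat $c_{\rm dyn}$ thus obeys
\begin{equation}
c_{\rm eq}-c_{\rm dyn}=\frac{\Var(e^{t\cL}H)}{NT^2},\qquad t=\tau/2 .
\label{dyn}
\end{equation}
This deficit is a non-increasing function of $\tau$.

The cluster approximation instead joins two states whenever
$\tau_{IJ}<\tau_m$, where
\begin{equation}
\tau_{IJ}=\tau_0\,Y\exp[2r_{IJ}/a+\beta\max(E_I,E_J)] .
\label{time}
\end{equation}
Any number of electrons may take part. One has $Y=1$ in Ref.~\cite{DS98}, while
$Y$ is the partition function $Z\ge1$ in Ref.~\cite{DS00}. Each connected
cluster $\alpha$ is taken to be in internal equilibrium, which gives
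$c_{\rm cl}=\sum_\alpha P_\alpha\Var_\alpha H/(NT^2)$. Unless stated otherwise,
$P_\alpha=\mu(\alpha)$, and then
\begin{equation}
c_{\rm eq}-c_{\rm cl}=\frac{\Var(\langle H\rangle_\alpha)}{NT^2}.
\label{cl}
\end{equation}

Smeared charges will be convenient. Let $\sigma$ be the uniform probability
density on the ball of radius $1/8$, and put $V_1=\sigma*V$ and
$V_2=\sigma*\sigma*V$. Both are bounded. By the mean value property, each
differs from $V$ for $|x|\ge1/2$ by a constant of order $L^{-3}$. Hence, at
half filling,
\begin{equation}
H=\sum_i\epsilon_in_i+Q(q)+{\rm const},\qquad
Q(u)=\tfrac12\sum_{i,j}u_iu_jV_2(x_i-x_j)\ge0 .
\label{Q}
\end{equation}
We now treat two situations.

\medskip
A) The duration is fixed and the sample becomes macroscopic. Define
\[
\delta_{\rm dyn}=\liminf_{N\to\infty}\overline{c_{\rm eq}-c_{\rm dyn}},\qquad
\delta_{\rm cl}=\liminf_{N\to\infty}\overline{c_{\rm eq}-c_{\rm cl}} .
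\]

\noindent{\bf Theorem 1.} {\it Let $T>0$ and $\tau\ge2$.

(i) If $\eta>0$, there is a constant $C'$, independent of $\tau$, such that
\[
\delta_{\rm dyn}\ge\exp\left[-\tfrac17(a\ln\tau)^3-C'(\ln\tau)^{5/2}\right].
\]

(ii) If $\eta\ge0$, $a\le1/C$ and $\ln\tau\le(2a)^{-3/2}$, then
$\delta_{\rm dyn}\ge C^{-1}\exp[-10(a\ln\tau)^3]$.

(iii) For clusters formed with Eq.~(\ref{time}), or with any other times
$\tau_{IJ}\ge\tau_0e^{2r_{IJ}/a}$,
\[
\delta_{\rm cl}\ge C^{-1}(1+a\ln\tau)^{-C}\exp\left[-\tfrac17(a\ln\tau)^3\right].
\]}

The deficit comes from sites at the centres of voids of radius
$R\approx(a/2)\ln\tau$. The interaction causes three difficulties. The
potential in a void might pin the occupation of its site. Different voids are
correlated, and no decay of correlations is known at low $T$. Finally, the
probability that the site exchanges an electron is much larger than the density
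of such voids, so this leak cannot simply be neglected. We estimate the density
first, and then take up these points in turn.

Let $R\ge R_0$, with $R_0$ a large constant. Put $\ell=R^3$, and let $N$ be
large depending on $R$. We call site $i$ {\it isolated} if $d_i>R$ and if every
point $z$ has a site other than $i$ within the distance
\[
D(z)=(\ell+|z-x_i|)^{1/2}.
\]
Let $G$ be the event that site 1 is isolated. It depends on the positions only.

\medskip
\noindent{\bf Lemma 1.} {\it ${\rm Prob}(G)\ge\frac12e^{-8R^3/7}$.}

{\it Proof.} Fix $x_1$. Let $p_k$ be the probability that a given ball contains
exactly $k$ other sites. Integrating over the position of one site last gives
\[
\frac{p_{k+1}}{p_k}=\frac{N-1-k}{k+1}\,\frac{v_{\rm in}}{v_{\rm out}} .
\]
Here $v_{\rm in}$ and $v_{\rm out}$ are the volumes available to that site
inside and outside the ball, averaged over the arrangements of the remaining
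$N-2$ sites with $k$ of them inside. Each site excludes a volume $L^3/(8N)$.

For a ball of radius $R$ we have $v_{\rm in}\le R^3L^3/N$ and
$v_{\rm out}\ge(7/8-R^3/N)L^3$. Thus $p_{k+1}\le\lambda p_k/(k+1)$, where
$\lambda\to8R^3/7$ as $N\to\infty$. Summation gives $p_0\ge e^{-\lambda}$.

For a ball of radius $D<L/2$, put $m=(D-1/2)^3$. Then
$v_{\rm in}\ge[m-(k+1)/8]L^3/N$ and $v_{\rm out}\le L^3$. So $p_{k+1}\ge2p_k$
for $k+1\le m/4$, and $p_0\le2^{-\lfloor m/4\rfloor}$. If the second condition
for isolation fails, then some point $z'$ of a grid with spacing between $1/2$
and $1$ has no site other than site 1 within $D(z')/2$. Summed over $z'$, the
probability of this is at most $C\exp(-R^{9/2}/C)$. That is negligible against
$e^{-8R^3/7}$. \hfill$\Box$

For an isolated site $i$ with nearest neighbour $j$, define
\[
\Delta_i=\sum_{k\ne i,j}q_k[V(x_i-x_k)-V(x_j-x_k)],\qquad
\chi_i=(1-n_i)\,n_j\,f(\Delta_i),
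\]
where $f(x)=1/(1+e^{\beta x})$. The hop $j\to i$ costs the energy
$\epsilon_i-\epsilon_j+\Delta_i$. The next lemma excludes pinning. Its proof
combines a maximum principle with the transfer of single particles, an idea
used for continuum Coulomb gases in Ref.~\cite{Th25}.

\medskip
\noindent{\bf Lemma 2.} {\it If $i$ is isolated, then
$\langle\chi_i\rangle\ge R^{-C}$ for all values of the $\epsilon_k$ in
$[-W/2,W/2]$.}

{\it Proof.} Put $x_i=0$, $\phi_k=\sum_{l\ne k}q_lV(x_k-x_l)$ and
$\psi_k=4T\ln(1+|x_k|/\ell)$. Note that $\sum_ke^{-\beta\psi_k}\le C\ell^3$. We
claim that in every state, and for every site $m$ with $|x_m|\le\ell$, there
are an occupied site $k$ and an empty site $l$ with
\begin{equation}
\phi_k\ge\phi_m+\psi_k-C,\qquad \phi_l\le\phi_m-\psi_l+C .
\label{max}
\end{equation}

We first construct a comparison function. Let
$S(z)=(L/\pi)^2\sum_{b=1}^3\sin^2(\pi z_b/L)$, which lies between
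$(2/\pi)^2|z|^2$ and $|z|^2$. The function $\psi^0=2T\ln(1+S/\ell^2)$ satisfies
\[
\nabla^2\psi^0\le g:=\frac{12T}{\ell^2+S}\le\frac{C}{(\ell+|z|)^2}.
\]
We move the source $g$ onto the sites. With $k(z)$ the site nearest to $z$, put
\[
\psi(y)=\psi^0(y)+\frac1{4\pi}\int g(z)\,[V(y-z)-V_1(y-x_{k(z)})]\,d^3z .
\]
Then $\nabla^2\psi\le\sum_k\lambda_k\sigma(\cdot-x_k)$, where
$\lambda_k=\int_{k(z)=k}g$. We have $|z-x_{k(z)}|\le D(z)$. Moreover,
$\ell+|z|$ and $\ell+|y|$ are comparable when $|y-z|\le3D(z)$. Hence, for every
$y$,
\begin{equation}
\int_{|y-z|\le3D(z)}g(z)\,d^3z\le\frac{CD(y)^3}{(\ell+|y|)^2}\le C\ell^{-1/2}.
\label{near}
\end{equation}
In particular, $\lambda_k\le2\pi$. The modulus of the square bracket in $\psi$
is at most $CD(z)/|y-z|^2$, plus a constant in the region of
Eq.~(\ref{near}). Furthermore,
\[
\int\frac{d^3z}{(\ell+|z|)^{3/2}|y-z|^2}
\le2\int_{\mathbb R^3}\frac{d^3z}{(\ell+|z|)^{3/2}|z|^2}\le C\ell^{-1/2},
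\]
as one sees by replacing both $|z|$ and $|y-z|$ by the smaller of the two.
Thus $\psi(y)=4T\ln(1+|y|/\ell)+O(1)$.

Now let $\Phi=\sum_kq_kV_1(\cdot-x_k)$, so that $\Phi(x_k)=\phi_k+O(1)$. By
neutrality,
\[
\nabla^2(\Phi-\psi)\ge\sum_k(-4\pi q_k-\lambda_k)\,\sigma(\cdot-x_k).
\]
Therefore $\Phi-\psi$ is subharmonic outside the balls of radius $1/8$ around
the occupied sites. It attains its maximum at a point $z_*$ of one of these
closed balls, say that of site $k$. Within the distance $3/8$ of $x_k$ we then
have $\Phi\le\Phi(z_*)+C$. In the same region $\Phi=h+O(1)$ with $h$ harmonic,
because no other smeared charge reaches it. For a suitable $C$, the harmonic
function $\Phi(z_*)+C-h$ is thus non-negative there and is $O(1)$ at $z_*$. By
Harnack's inequality it is $O(1)$ at $x_k$. Hence
\[
\Phi(x_k)\ge\Phi(z_*)-C\ge\Phi(x_m)-\psi(x_m)+\psi(z_*)-C .
\]
This is the first inequality in (\ref{max}). The second follows on replacing
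$q$ by $-q$.

Suppose that $m$ is empty. The hop $k\to m$ changes $H$ by
$\phi_m-\phi_k+O(1)\le C-\psi_k$. So the Gibbs weight of the initial state is
at most $Ce^{-\beta\psi_k}$ times that of the final state. For each $k$, a
final state arises from at most one initial state. If $m$ is occupied, the same
holds for the hop $m\to l$. Let $p_{uv}=\mu(n_i=u,\,n_j=v)$. Filling site $j$,
or emptying site $i$, we obtain
\[
p_{00}\le C\ell^3p_{01},\qquad p_{11}\le C\ell^3p_{01},\qquad
p_{10}\le C\ell^3(p_{01}+p_{11}).
\]
Thus $p_{01}\ge\ell^{-6}/C$.

Next choose $k$ in (\ref{max}) for $m=i$, and $l$ for $m=j$. Since
$\Delta_i=\phi_i-\phi_j+O(1)$, the hop $k\to l$ changes $H$ by at most
$C-\Delta_i-\psi_k-\psi_l$. The same counting gives
$\langle e^{\beta\Delta_i}\rangle\le C\ell^6$. By the Schwarz inequality,
$\langle\chi_i\rangle\ge p_{01}^2/\langle1+e^{\beta\Delta_i}\rangle
\ge\ell^{-18}/C$. \hfill$\Box$

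To add up different voids, we use test functions whose correlations can be
bounded in any phase. Let $\partial_iu$ be the change of an observable $u$ when
$n_i$ and $n_j$ are exchanged, and put
\[
\xi_i=e^{\beta(\epsilon_i-\epsilon_j)}n_i(1-n_j)f(-\Delta_i)-\chi_i .
\]
Exchanging $n_i$ and $n_j$ in the Gibbs sum, and using
$e^{\beta x}f(x)=f(-x)$, gives
\begin{equation}
\langle\xi_iu\rangle=\langle\chi_i\,\partial_iu\rangle
\label{parts}
\end{equation}
for every $u$. In particular $\langle\xi_i\rangle=0$. The function $\xi_i$ and
its first two derivatives with respect to $\Delta_i$ are bounded by $C$.

\medskip
\noindent{\bf Lemma 3.} {\it (a) Every real observable $u$ satisfies
$\sum_{i\ {\rm isolated}}\langle\xi_iu\rangle^2\le R^C\Var u$.

(b) If $i$ is isolated and $u-\epsilon_in_i$ does not depend on $\epsilon_i$,
then the average of $\langle\xi_iu\rangle^2$ over $\epsilon_i$ is at least
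$R^{-C}$.}

{\it Proof.} (a) For isolated sites $i,i'$ with nearest neighbours $j,j'$, put
\[
K_{ii'}=V_2(x_i-x_{i'})-V_2(x_i-x_{j'})-V_2(x_j-x_{i'})+V_2(x_j-x_{j'}).
\]
For real $y_i$, the density
$\rho=\sum_iy_i[\sigma(\cdot-x_i)-\sigma(\cdot-x_j)]$ equals
$-\nabla\cdot{\bf P}$, where
\[
{\bf P}(x)=\sum_iy_i\,(x_i-x_j)\int_0^1\sigma\big(x-x_j-s(x_i-x_j)\big)\,ds .
\]
By Fourier transformation,
$0\le\sum y_iK_{ii'}y_{i'}=\int\rho\,(V*\rho)\le4\pi\int|{\bf P}|^2$. The
$i$th term of ${\bf P}$ is bounded by $C\ell|y_i|$ and vanishes beyond the
distance $\ell$ from $x_i$. At most $C\ell^3$ terms overlap at any point. So
the matrix norm obeys $\|K\|\le R^C$.

If $r_{ii'}>4\ell$, the two pairs are disjoint, and the hop $j\to i$ shifts
$\Delta_{i'}$ by exactly $K_{ii'}$. In this case
$|K_{ii'}|\le C\ell^2/r_{ii'}^3$. Wherever $\chi_i\neq0$, we may thus write
\[
\partial_i\xi_{i'}=K_{ii'}\,\frac{\partial\xi_{i'}}{\partial\Delta_{i'}}+e_{ii'} ,
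\]
with $|e_{ii'}|\le C\ell^4/r_{ii'}^6$ for $r_{ii'}>4\ell$, and
$|e_{ii'}|\le C$ otherwise. The row and column sums of $|e_{ii'}|$ are at most
$C\ell^3$. We apply Eq.~(\ref{parts}), and use the norm bounds on $K$ and $e$
in each state separately:
\[
\Big\langle\Big(\sum_iy_i\xi_i\Big)^2\Big\rangle
=\Big\langle\sum_{i,i'}y_i\chi_i\,(\partial_i\xi_{i'})\,y_{i'}\Big\rangle
\le R^C\sum_iy_i^2 .
\]
Now take $y_i=\langle\xi_iu\rangle$ and apply the Schwarz inequality to
$\sum y_i^2={\rm Cov}(u,\sum y_i\xi_i)$.

(b) The function $\chi_i$ vanishes unless $n_i=0$. The Gibbs measure
conditioned on $n_i=0$ does not involve $\epsilon_i$. So Eq.~(\ref{parts})
gives $\langle\xi_iu\rangle=\langle\chi_i\rangle(\epsilon_i+\theta)$, with
$\theta$ independent of $\epsilon_i$. The average of $(\epsilon_i+\theta)^2$ is
at least $W^2/12$, and Lemma 2 applies. \hfill$\Box$

\medskip
{\it Proof of Theorem 1.} We begin with (iii), taking
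$R=\max\{R_0,(a/2)\ln\tau\}$. The occupations of the isolated sites are then
constant within each cluster. Let $u$ be the conditional mean of $H$ given
these occupations. Then $\Var u\le\Var(\langle H\rangle_\alpha)$, and $u$
satisfies the hypothesis of Lemma 3(b) at every isolated site. Since the sites
are exchangeable, Eq.~(\ref{cl}) and Lemmas 1 and 3 give
$\delta_{\rm cl}\ge R^{-C}e^{-8R^3/7}$. This is (iii).

For the master equation, Eq.~(\ref{dyn}) and Lemma 3(a) give
\begin{equation}
\overline{c_{\rm eq}-c_{\rm dyn}}\ \ge\ R^{-C}\,\overline{1_G\,b(\gamma_1)^2},
\qquad b(\zeta)=\langle\xi_1\,e^{t(\cL_0+\zeta B)}H\rangle .
\label{b}
\end{equation}
Here $\cL=\cL_0+\gamma_1B$, where $\gamma_1B$ collects the transitions that
change $n_1$. We treat the leak by continuing $b$ analytically to $\zeta=0$,
where the site is frozen. For functions of all the disorder except $\gamma_1$,
put $\|X\|_*^2=\overline{1_G|X|^2}$. The generator $\cL_0$ conserves $n_1$ and
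does not involve $\epsilon_1$. Hence Lemma 3(b) applies to $e^{t\cL_0}H$, and
with Lemma 1 it yields
\begin{equation}
\|b(0)\|_*\ge R^{-C}e^{-4R^3/7}.
\label{b0}
\end{equation}

We also need a crude upper bound for complex $\zeta$. Let
$\cE(u)=-\langle u\cL u\rangle$, and let $\cE_i$ be the part of $\cE$ due to
the transitions that change $n_i$. By Eq.~(\ref{leak}) and
$x^2e^{-\beta x}\le T^2$ for $x\ge0$,
\[
\cE(H)=\tau_0\sum_{I,J:\ E_J>E_I}\mu(I)\,w_{I\to J}\,(E_J-E_I)^2\le CN .
\]
Put $A_i=\int_0^t\cE_i(e^{s\cL}H)\,ds$. Since $\sum_i\cE_i\le2\nu\cE$ and
$\cE(e^{s\cL}H)\le\cE(H)$, exchangeability gives $\overline{A_1}\le Ct$. Fix a
value $\gamma_*\in[1-\eta,1]$ of $\gamma_1$ at which the average of $A_1$ over
the remaining disorder is at most $Ct$.

On $G$, Eq.~(\ref{leak}) implies $0\le-B\le2w$ in $L^2(\mu)$, with
$w=CR^2e^{-2R/a}$. As $\gamma_*\ge1/2$, it follows that
$\|Bu\|^2\le4w\,\cE_1(u)$. Put $\Gamma=1/(wt)$ and suppose that $\Gamma\ge2$.
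For $|\zeta|\le\Gamma$ and $0\le s\le t$ we have
$\|e^{s(\cL_0+\zeta B)}\|\le e^{2w|\zeta|s}\le e^2$. Duhamel's formula, with
$\cL$ and $A_1$ evaluated at $\gamma_*$, now gives
\[
|b(\zeta)-b(\gamma_*)|\le C\Gamma\int_0^t\|Be^{s\cL}H\|\,ds
\le C\Gamma(wtA_1)^{1/2}=C(\Gamma A_1)^{1/2}.
\]
Thus $\|b(\zeta)-b(\gamma_*)\|_*\le C(\Gamma t)^{1/2}$ on the disc
$|\zeta|\le\Gamma$. Let $b_M$ be the Taylor polynomial of degree $M$ of the
entire function $b$ at 0. Cauchy's estimates give
\begin{equation}
\|b(\gamma)-b_M(\gamma)\|_*\le Ct^{1/2}\Gamma^{-M-1/2},\qquad0\le\gamma\le1 .
\label{rem}
\end{equation}

A polynomial cannot be too small on $[1-\eta,1]$ compared with its value at 0.
Map this interval to $[-1,1]$ and expand $b_M$ in the orthonormal Legendre
polynomials $\sqrt{2k+1}\,P_k$. The point 0 goes to a point $y$ with
$1<|y|<2/\eta$, where $|P_k(y)|\le(2|y|)^k$. Since
$\sum_{k\le M}(2k+1)=(M+1)^2\le4^M$, the Schwarz inequality gives
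\begin{equation}
\|b(0)\|_*^2\le(8/\eta)^{2M}\ \overline{1_G\,b_M(\gamma_1)^2}.
\label{leg}
\end{equation}
For $M=0$ this holds for $\eta=0$ too, with the prefactor read as 1. Combining
Eqs.~(\ref{b})--(\ref{leg}), we arrive at
\begin{equation}
R^C\,\delta_{\rm dyn}^{1/2}\ \ge\ (\eta/8)^Me^{-4R^3/7}
-R^Ct^{1/2}\Gamma^{-M-1/2}.
\label{master}
\end{equation}

For (i), let $s=\ln t$ be large. Choose $R=(a/2)(s+\sqrt s)$ and
$M=\lceil s^{5/2}\rceil$. Then $\ln\Gamma=\sqrt s-O(\ln s)$. The ratio of the
second term in Eq.~(\ref{master}) to the first is
$\exp[-(1-a^3/14+o(1))s^3]$, which tends to zero. Therefore
\[
\ln\delta_{\rm dyn}\ge-\tfrac87R^3-O(s^{5/2})=-\tfrac17a^3s^3-O(s^{5/2}).
\]
Smaller $\tau$ are covered by monotonicity, after enlarging $C'$.

For (ii), choose $M=0$ and $R=\max\{R_1,2a\ln\tau\}$, with a large constant
$R_1\ge R_0$. If $a\le1/(2R_1^2)$ and $\ln\tau\le(2a)^{-3/2}$, then
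$R^2\le1/(2a)$. Hence $te^{-R/a}\le e^{-R/(2a)}\le e^{-R^3}$. So $\Gamma\ge2$,
and the second term in Eq.~(\ref{master}) is at most $R^Ce^{-R^3}$, which is
less than half the first. It follows that
$\delta_{\rm dyn}\ge e^{-5R^3/4}/C$, which gives (ii). \hfill$\Box$

\medskip
B) The duration may grow with the sample. The times (\ref{time}) contain the
excitation energy of the whole sample, and this produces a sharp threshold. Let
$U(T)$ be the equilibrium energy above the ground state, and put
$\Lambda=T\ln(\tau/Y)$.

\medskip
\noindent{\bf Theorem 2.} {\it Take any sample with $r_{ij}\ge1/2$ and
$|\epsilon_i|\le W/2$, lattices included, and form the clusters with
Eq.~(\ref{time}). For any weights $P_\alpha$,
\begin{equation}
c_{\rm cl}\le\frac{\ln^2\tau}{4N}.
\label{triv}
\end{equation}
Now let $P_\alpha=\mu(\alpha)$, and fix $0<T_1<T<T_2$. For $N$ large, uniformly
in the sample,
\begin{align}
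\Lambda\le U(T_1)-N^{0.98}\quad&\Longrightarrow\quad c_{\rm cl}\le e^{-\sqrt N},
\label{lo}\\
\Lambda\ge U(T_2)+N^{0.98}\quad&\Longrightarrow\quad
0\le c_{\rm eq}-c_{\rm cl}\le e^{-\sqrt N}.
\label{hi}
\end{align}}

The main step is a bound on the barriers. Its proof uses the positivity of the
difference between the Coulomb and Yukawa potentials, in the spirit of the
localization estimates of Ref.~\cite{CLY}. We note first that the mean of
$Q(q)$ over all half-filled states is at most $CN$. Indeed, $q_iq_j$ has mean
$-1/[4(N-1)]$ for $i\ne j$, and $\sum_{i\ne j}V_2(x_i-x_j)\ge-NV_2(0)$. By
Eq.~(\ref{Q}), it follows that $U\le CN$ at all temperatures, and that
$Q(q)\le E_I+CN$ in every state $I$.

\medskip
\noindent{\bf Lemma 4.} {\it Fix $e_0>0$ and let $N$ be large. Every state with
$E_I\le e_0N$ is joined to the ground state by one-electron hops along which
the energy never exceeds $E_I+CN^{31/32}\ln N$. Here $C$ depends only on $e_0$
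and $W$.}

{\it Proof.} Let $q$ and $q'$ be two states with energies at most $(e_0+1)N$.
Suppose that $v=q'-q$ has $k\ge2$ entries $+1$ and $k$ entries $-1$. Then
$Q(v)\le CN$. Choose signs $s_i=\pm1$ with exactly $\lceil k/2\rceil$ plus signs
on each of the sets $\{v_i=1\}$ and $\{v_i=-1\}$. We call such signs balanced.
The two vectors $q^\pm=(q+q'\pm sv)/2$, where $(sv)_i=s_iv_i$, are then
half-filled states. Each is at most $\lceil k/2\rceil$ hops away from both $q$
and $q'$. By Eq.~(\ref{Q}),
\[
H(q^+)+H(q^-)-H(q)-H(q')=\tfrac12[Q(sv)-Q(v)] .
\]
It suffices to find balanced signs with
\begin{equation}
Q(sv)\le Q(v)+CN^{31/32}.
\label{mid}
\end{equation}
One of $q^\pm$ then lies at most $CN^{31/32}$ above the higher of $q$ and $q'$.
After $\lceil\log_2N\rceil$ rounds of such bisections, successive states differ
by one hop. All energies remain below $(e_0+1)N$ in the process.

Put $\kappa=N^{-1/32}$. Regard the sample as a cube in $\mathbb R^3$, with
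Euclidean distances $\rho_{ij}$. Cut it by an isotropic Poisson process of
planes, and let the sign change across each plane. We fix the intensity so that
$s_is_j$ has mean $e^{-\kappa\rho_{ij}}$. Let $V_{\rm Yu}$ be the periodized
potential $e^{-\kappa r}/r$. The mean of $Q(sv)-Q(v)$ equals
\begin{equation}
-\tfrac12\sum_{i\ne j}v_iv_j\,(V-V_{\rm Yu})
+\tfrac12\sum_{i\ne j}v_iv_j\,(V_2e^{-\kappa\rho_{ij}}-V_{\rm Yu})+O(1),
\label{yuk}
\end{equation}
with all potentials taken at $x_i-x_j$.

At nonzero wave vectors, $V-V_{\rm Yu}$ has positive and summable Fourier
coefficients. Its value at the origin is at most $\kappa+C/L$. Since
$\sum v_i=0$, the first term in Eq.~(\ref{yuk}) is at most $C\kappa N$. In the
second term we may replace $V_2$ by $1/\rho_{ij}$ at the cost
$CN\kappa^{-3}/L$: the two differ by $O(1/L)$ for $\rho_{ij}\le L/2$, and the
other pairs contribute $O(N^2e^{-\kappa L/2})$. Only the periodic images in
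$V_{\rm Yu}$ then remain. For a site at the distance $h$ from the surface of
the cube, they sum to at most $C\kappa^{-2}e^{-\kappa h/2}$. Their total is at
most $CL^2\kappa^{-3}$. Both errors are $O(\kappa N)$.

The sums $m_\pm=\sum_{v_i=\pm1}s_i$ have mean squares at most $CN\kappa^{-3}$.
Hence some realization of the planes satisfies
\[
Q(sv)+\kappa^4(m_+^2+m_-^2)\le Q(v)+C\kappa N .
\]
As $Q\ge0$, this implies $|m_\pm|\le CN^{1/2}\kappa^{-2}=CN^{9/16}$. We can
therefore balance the signs by changing $m\le CN^{9/16}$ of them. Let $u$ be
the resulting change of $sv$. The minimum separation gives
$Q(u)\le Cm^{5/3}\le CN^{15/16}$. So $Q(sv)$ increases by at most
$2\sqrt{Q(sv)Q(u)}+Q(u)\le CN^{31/32}$. This proves Eq.~(\ref{mid}).
\hfill$\Box$

\medskip
{\it Proof of Theorem 2.} Two states are joined exactly when
$\max(E_I,E_J)+2Tr_{IJ}/a<\Lambda$. Each state with $E_I\ge\Lambda$ therefore
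forms a cluster by itself. In all other clusters the energies lie in
$[0,\Lambda]$, so $\Var_\alpha H\le\Lambda^2/4$. Since $Y\ge1$, this gives
Eq.~(\ref{triv}).

Put $\beta_{1,2}=1/T_{1,2}$. The exponential Chebyshev inequality and the
convexity of $\ln Z$ in $\beta$ give, for $x>0$,
\[
\mu\big(E\le U(T_1)-x\big)\le e^{-(\beta_1-\beta)x},\qquad
\mu\big(E\ge U(T_2)+x\big)\le e^{-(\beta-\beta_2)x}.
\]
All energies are at most $CN^2$. Thus $c_{\rm cl}\le CN^3\mu(E<\Lambda)$, and
Eq.~(\ref{lo}) follows.

Finally, assume the hypothesis of Eq.~(\ref{hi}). A single hop is shorter than
$L=O(N^{1/3})$, and $31/32<0.98$. By Lemma 4, all states with
$E\le U(T_2)+N^{0.98}/2$ belong to the cluster $\alpha_0$ of the ground state.
Equation (\ref{cl}) then gives
$c_{\rm eq}-c_{\rm cl}\le CN^3[1-\mu(\alpha_0)]\le e^{-\sqrt N}$.
\hfill$\Box$

\medskip
Since $T_1$ and $T_2$ may be taken arbitrarily close to $T$, Theorem 2 places
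the jump at $\ln\tau=U(T)/T$ for the criterion of Ref.~\cite{DS98}, and at the
entropy $U(T)/T+\ln Z$ for that of Ref.~\cite{DS00}. For random sites these
thresholds are extensive on average. Indeed,
$\overline{U(T)}/N=\int_0^T\overline{c_{\rm eq}}\,dT'$ stays positive as
$N\to\infty$, by Theorem 1(iii) and Fatou's lemma. Equation (\ref{triv}) holds
for minimum images as well. It shows that the size independence observed up to
$N=1000$ \cite{DS00} cannot persist, whether the samples are equilibrated or
quenched.

Theorem 1 shows that the non-ergodic effect reported in Ref.~\cite{DS98}
nevertheless survives in macroscopic samples, without any cluster
approximation. For random sites and $\eta>0$, neither an exponential nor a
stretched exponential describes the long-time relaxation at any temperature.
Theorem 1 does not apply to lattices, which have no voids. Its constants
deteriorate as $T\to0$ and have not been evaluated. We have not proved a
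matching upper bound, and for exactly equal prefactors our bound for the master
equation is limited to the time window in (ii).

\end{document}
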